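# A Short Proof that Braid Monodromy Factorization Determines Diffeomorphism Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kulikov and Teicher that cuspidal plane curves with equivalent braid monodromy factorizations are smoothly isotopic in $\mathbb{CP}^2$. The two curves are joined by a homotopy of their point configurations, and one explicit vector field turns this homotopy into an ambient isotopy. The centralizer of a power of a half-twist, which controls the homotopy near the singular fibres, is read off from normal forms in free groups. We also reprove the resulting diffeomorphism criterion for generic coverings of the plane.

## §0. Introduction

Let $S$ be a non-singular irreducible projective surface. A morphism $f:S\to\mathbb{CP}^2$ is called *generic* if

1. $f$ is finite;
2. its branch curve $B$, the *discriminant curve*, is irreducible and has only nodes and ordinary cusps;
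3. $f^*B=2R+C$, with $R$ non-singular and irreducible and $C$ reduced;
4. $f|_R:R\to B$ is the normalization.

We say that *Chisini's Conjecture holds for $B$* if any two generic morphisms with discriminant curve $B$ differ by an isomorphism of their sources. This uniqueness is proved for large classes of curves in [Ku].

A plane curve of degree $p$, together with a generic pencil of lines, gives a factorization of the full twist in the braid group $\mathrm{Br}_p$. Its class modulo Hurwitz moves and simultaneous conjugation is the *braid factorization type* of the curve. Kulikov and Teicher [KuTe] proved the following two theorems.

**Theorem 1.** *If two cuspidal algebraic curves $B_0,B_1\subset\mathbb{CP}^2$ have the same braid factorization type, then a smooth isotopy of $\mathbb{CP}^2$ carries $B_0$ to $B_1$. In particular, the pairs $(\mathbb{CP}^2,B_0)$ and $(\mathbb{CP}^2,B_1)$ are diffeomorphic.*

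**Theorem 2.** *For $i=0,1$, let $f_i:S_i\to\mathbb{CP}^2$ be a generic morphism with discriminant curve $B_i$. If $B_0$ and $B_1$ have the same braid factorization type and Chisini's Conjecture holds for $B_0$, then $S_0$ and $S_1$ are diffeomorphic.*

Their corollary on $m$-canonical discriminant curves is Theorem 2 combined with [Ku].

The purpose of this paper is to prove these theorems more simply. We obtain Theorem 1 in the strong form of [KuTe, Theorem 7.1]. The curves need not be algebraic, all singularities $y^2=x^\nu$ are allowed, and the isotopy is holomorphic near the singular points.

Topological versions of Theorem 1 are known in greater generality. Carmona [Ca] treats arbitrary algebraic curves (see the survey [AB]), and Kamada [Ka, Theorem 17.13] treats piecewise linear braided surfaces. Kharlamov and Kulikov [KhKu, §3] treat Hurwitz curves with inseparable singularities, and for smoothness in the cuspidal case they refer to [KuTe]. We know of no earlier proof of the smooth statement that does not rest on [KuTe].

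The general plan comes from [KuTe]. The base is divided into discs about the critical values, paths leading to them, and one remaining cell, and the ambiguity at a critical value lies in a centralizer. The description of that centralizer is also known. It is [KuTe, Theorem 5.1], and a geometric form of it is due to Fenn, Rolfsen and Zhu [FRZ]. Viewing a curve as a map to configuration space is standard [Ha], [CoSu], as is trivializing a family by a flow. The simplifications are the following.

* The centralizer is found by comparing two normal forms in a free group. This replaces the coding of arcs and the case analysis of [KuTe, §5].
* Once the critical values agree, we deform only the curve, and construct the ambient isotopy at the end from formula (3.2). The unwinding of sections, the reduction of singularities to normal form, and the twisting–untwisting isotopies of [KuTe, §§6–7] are not needed.
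* For Theorem 2 we pull back a complex structure. We need neither the classification of generic morphisms by their monodromy nor their reconstruction by cutting and pasting.

No result of [KuTe] is used. Section 1 contains the definitions and three textbook facts. In Section 2 we compute the centralizer, and in Section 3 we pass from families of curves to isotopies. Theorem 1 is proved in Section 4 and Theorem 2 in Section 5.

## §1. Braid monodromy of a Hurwitz curve

We use the following notation.

* $(x,y)$ are affine coordinates on $\mathbb{CP}^2$, and $z$ is the point at infinity of the $y$-axis.
* $\pi:\mathbb{CP}^2\setminus\{z\}\to\mathbb{CP}^1$ is the projection $(x,y)\mapsto x$. It is a line bundle. In local statements over $x=\infty$ we use the coordinates $(1/x,y/x)$.
* $\mathcal C_p$ is the manifold of $p$-element subsets of $\mathbb C$, and $\mathcal C_p(\pi)\to\mathbb{CP}^1$ is the bundle of $p$-element subsets of the fibres of $\pi$.
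* $I=[0,1]$. Paths are composed from left to right, and $\simeq$ denotes homotopy with fixed ends. A path $\gamma$ *conjugates* a loop $\alpha$ to a loop $\alpha'$ if $\alpha\gamma\simeq\gamma\alpha'$.

The braid group is $\mathrm{Br}_p=\pi_1(\mathcal C_p,\{1,\dots,p\})$. Its generator $\sigma_i$ exchanges $i$ and $i+1$ by a counterclockwise half-turn about their midpoint. We use three classical facts.

**(A)** $\pi_2(\mathcal C_p)=0$ [FaNe].

**(B)** (Artin's combing; [Ar], [KaTu, §1.3].) For $1\le i<k\le p$ put
$$A_{ik}=(\sigma_{k-1}\cdots\sigma_{i+1})\,\sigma_i^2\,(\sigma_{k-1}\cdots\sigma_{i+1})^{-1}.$$
The elements $A_{1k},\dots,A_{k-1,k}$ freely generate a subgroup $U_k$. Every pure braid is uniquely a product $w_2w_3\cdots w_p$ with $w_k\in U_k$.

**(C)** If a continuous section of a smooth fibre bundle is smooth near a closed subset of the base, then some smooth section agrees with it on that subset [St, §6.7].

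**Definition** (*Hurwitz curve*). In this paper a Hurwitz curve is a non-empty compact set $B\subset\mathbb{CP}^2\setminus\{z\}$ which, near each of its points $(x_0,y_0)$, either is the graph of a smooth function $y=b(x)$ or is given by
$$(y-a(x))^2=(x-x_0)^\nu u(x).\tag{1.1}$$
Here $\nu\ge1$, the functions $a,u$ are holomorphic, $a(x_0)=y_0$ and $u(x_0)\ne0$. Points of the second kind are called *critical*. As in [KuTe], they are required to lie in distinct fibres of $\pi$, none of them over $\infty$.

By the Weierstrass preparation theorem, the generalized cuspidal semi-algebraic curves of [KuTe, §7] are Hurwitz curves. In particular, so is a cuspidal algebraic curve in generic coordinates. The exponents $\nu=1,2,3$ correspond to vertical tangents, nodes and cusps.

Let $N\subset\mathbb C$ be the finite set of critical values. Over $\mathbb{CP}^1\setminus N$ the curve is a covering of some degree $p$, so
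$$K(x)=B\cap\pi^{-1}(x)$$
is a smooth section of $\mathcal C_p(\pi)$ there. Over $\mathbb C\setminus N$ we regard $K$ as a map to $\mathcal C_p$.

**Definition** (*Bush, braid monodromy factorization*). A bush is a system $T=(T_1,\dots,T_n)$ of smooth simple paths in $\mathbb C$ from a root $o\notin N$ to the points $x_1,\dots,x_n$ of $N$. The paths meet only at $o$ and leave it in counterclockwise order. We may and do assume that they begin with straight segments. Let $\ell(T_j)$ be the loop that follows $T_j$ almost to $x_j$, goes once counterclockwise round $x_j$, and returns. Transport the loops $K(\ell(T_1)),\dots,K(\ell(T_n))$ to $\{1,\dots,p\}$ along one path in $\mathcal C_p$. The resulting sequence of braids is a braid monodromy factorization of $B$.

A Hurwitz move replaces adjacent factors $(\beta,\beta')$ by $(\beta\beta'\beta^{-1},\beta)$, or conversely. It is effected by rerouting one path of the bush round the end of its neighbour [MoTe, Ch. II]. Simultaneous conjugation is effected by changing the transporting path. Hence, if $B_0$ and $B_1$ have the same factorization type, there are bushes $T^0,T^1$ for them and a path $\gamma$ in $\mathcal C_p$ such that
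$$\gamma\ \text{ conjugates }\ K_0(\ell(T^0_j))\ \text{ to }\ K_1(\ell(T^1_j)),\qquad j=1,\dots,n.\tag{1.2}$$

**Definition** (*Adapted isotopy*). A smooth isotopy $F_t$ of $\mathbb{CP}^2$ with $F_0=\mathrm{id}$ is adapted to $B$ if

* (i) all $F_t$ are the identity on one neighbourhood of $z$;
* (ii) there is a smooth isotopy $g_t$ of $\mathbb{CP}^1$ such that, near each point of $B$,
$$F_t(x,y)=\bigl(g_t(x),\ \lambda_t(x)\,y+\eta_t(x)\bigr)$$
with $\lambda_t,\eta_t$ smooth;
* (iii) $F_t$ is holomorphic near each critical point of $B$.

Each $F_t(B)$ is then a Hurwitz curve. Adapted isotopies can be reversed and concatenated.

## §2. Braids commuting with a power of a half-twist

In this section $p\ge2$ and $\nu\ge1$.

**Theorem 2.1.** *The centralizer of $\sigma_1^\nu$ in $\mathrm{Br}_p$ is the subgroup $H$ generated by $\sigma_1$, by $\sigma_3,\dots,\sigma_{p-1}$ and, if $p\geq3$, by $c=\sigma_2\sigma_1^2\sigma_2$.*

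*Proof.* We may assume $p\ge3$. Put $\theta(w)=\sigma_1^{-2\nu}w\,\sigma_1^{2\nu}$. The braid $\sigma_1^2c=(\sigma_1\sigma_2)^3$ is the full twist on three strings, so it commutes with $\sigma_1$ and $\sigma_2$. It follows that $H$ commutes with $\sigma_1$, and that
$$\theta(\sigma_2)=c^\nu\sigma_2c^{-\nu}.\tag{2.1}$$

We claim that, for each $k$, $\theta$ maps $U_k$ into itself and its fixed elements in $U_k$ lie in $H$. This is clear for $U_2=\langle\sigma_1^2\rangle$. For $k\ge3$ put $d=\sigma_{k-1}\cdots\sigma_3\in H$ (so $d=1$ if $k=3$), and
$$A=A_{2k}=d\sigma_2^2d^{-1},\qquad e=A_{1k}A_{2k}=dcd^{-1}.$$
By (B), $U_k$ is the free product of $\langle A\rangle$ and $L=\langle e,A_{3k},\dots,A_{k-1,k}\rangle$. Since $L\subset H$, the automorphism $\theta$ fixes $L$ pointwise. By (2.1), $\theta(A)=e^\nu Ae^{-\nu}$.

An element $w\in U_k\setminus L$ has a unique normal form
$$w=l_0A^{n_1}l_1\cdots A^{n_r}l_r,$$
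where $r\ge1$, $n_i\ne0$, $l_i\in L$, and $l_1,\dots,l_{r-1}\neq1$. Then
$$\theta(w)=(l_0e^\nu)\,A^{n_1}\,(e^{-\nu}l_1e^\nu)\cdots A^{n_r}\,(e^{-\nu}l_r)$$
is again a normal form. As $l_0e^\nu\ne l_0$, we get $\theta(w)\neq w$. This proves the claim.

Now let $\beta$ commute with $\sigma_1^\nu$, so that $\theta(\beta)=\beta$. In the pure braid $\sigma_1^{2\nu}$, the only pair of strings with non-zero linking number is $\{1,2\}$. Hence the permutation of $\beta$ preserves $\{1,2\}$. After multiplying $\beta$ by a word in $\sigma_1,\sigma_3,\dots,\sigma_{p-1}$, we may assume that it is pure. Write $\beta=w_2\cdots w_p$ as in (B). By uniqueness $\theta(w_k)=w_k$ for all $k$, so every $w_k$ lies in $H$. $\square$

We now translate this into geometry.

**Definition** (*Configurations with a close pair*). Let
$$M=\{(a,u,Q)\in\mathbb C\times\mathbb C^*\times\mathcal C_{p-2}\ :\ |b-a|^2>|u|\ \text{ for all }b\in Q\}.$$
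For $m=(a,u,Q)\in M$ and a complex number $s$ with $|s|\le1$, put
$$\kappa(s,m)=\{a+\sqrt{su},\ a-\sqrt{su}\}\cup Q .$$
This set belongs to $\mathcal C_p$ whenever $s\neq0$. Let $h(m)$ be the loop $\varphi\mapsto\kappa(\exp(2\pi i\nu\varphi),m)$, $\varphi\in I$.

The manifold $M$ is connected. Indeed, the $p-1$ distinct points $(a,Q)$ can be moved to any other position, and along such a motion every sufficiently small $u\ne0$ is allowed.

**Proposition 2.2.** *Let $m',m''\in M$, and let $\gamma$ be a path in $\mathcal C_p$ that conjugates $h(m')$ to $h(m'')$. Then $\gamma\simeq\kappa(1,\mu)$ for a smooth path $\mu$ in $M$ from $m'$ to $m''$.*

*Proof.* For any path $\mu$ in $M$, the homotopy $h(\mu(t))$ shows that $\kappa(1,\mu)$ conjugates $h(\mu(0))$ to $h(\mu(1))$. Since $M$ is connected, we may compose $\gamma$ with such paths at both ends and assume that
$$m'=m''=\bigl(\tfrac32,\tfrac14,\{3,\dots,p\}\bigr).$$
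Then $\kappa(1,m')=\{1,\dots,p\}$ and $h(m')$ represents $\sigma_1^\nu$. By Theorem 2.1, the class of $\gamma$ lies in $H$. Each generator of $H$ comes from a loop in $M$ based at $m'$:

* for $\sigma_1$, turn $u$ once round $0$;
* for $\sigma_i$ with $i\ge3$, exchange the points $i$ and $i+1$ of $Q$;
* for $c$, move the point $3$ of $Q$ once round the circle $|y-\frac32|=\frac32$. $\square$

## §3. Smooth isotopy of a family of curves

Let $x_j$ be a critical value of a Hurwitz curve, with exponent $\nu$. Put $\xi=(x-x_j)/\rho$, where $\rho\in\mathbb C^*$. If $|\rho|$ is small enough, then on the disc $|\xi|\le1$ we have
$$K(x)=\kappa(\xi^\nu,m(\xi)),\tag{3.1}$$
where $m=(a,u,Q)$ is a smooth map to $M$ whose components $a$ and $u$ are holomorphic. To see this, multiply the function $u$ of (1.1) by $\rho^\nu$ and let $Q$ consist of the other $p-2$ branches. We call such a map $m$ *admissible*.

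**Definition** (*Family*). Hurwitz curves $B_t$, $t\in I$, with a common set $N$ of critical values form a family if

* $K_t(x)$ is smooth in $(t,x)\in I\times(\mathbb{CP}^1\setminus N)$;
* over a fixed neighbourhood of each point of $N$ we have $K_t(x)=\kappa(\xi^\nu,m_t(\xi))$, where each $m_t$ is admissible and $m_t(\xi)$ is smooth in $(t,\xi)$.

**Proposition 3.1.** *For every family $B_t$ there is an isotopy $F_t$ adapted to $B_0$ with $F_t(B_0)=B_t$.*

*Proof.* A dot denotes $\partial/\partial t$ with $x$ fixed. We shall extend the velocities of the points of $K_t(x)$ to a vertical vector field. The key observation is that the two points $y=a\pm\sqrt{\xi^\nu u}$ satisfy
$$\dot y=\dot a+\frac{\dot u}{2u}\,(y-a),$$
and that this equation has no singularity at $\xi=0$.

Let $x_0\in N$, and let $W$ be a small open disc about $x_0$ containing no other point of $N$. On $I\times W$ the points of $Q$ are smooth functions $b_3,\dots,b_p$. Choose $\delta>0$ so that, at $x=x_0$ and for all $t$, the mutual distances of $a,b_3,\dots,b_p$ exceed $4\delta$. Shrink $W$ so that this holds on $I\times W$, and so that $|\xi^\nu u|<\delta^2$ there. Let $\chi$ be a smooth function on $\mathbb C$ equal to $1$ for $|y|\le\delta$ and to $0$ for $|y|\ge2\delta$. Put
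$$v_W=\chi(y-a)\Bigl(\dot a+\frac{\dot u}{2u}(y-a)\Bigr)+\sum_i\chi(y-b_i)\,\dot b_i.\tag{3.2}$$
For $x_0\in\mathbb{CP}^1\setminus N$, do the same with a disc $W$ disjoint from $N$. In this case omit the first term, and let the sum run over all $p$ points $b_i$ of $K_t(x)$.

In both cases, the time-dependent field $\dot x=0$, $\dot y=v_W$ on $\pi^{-1}(W)$ has two properties:

* at each point of $B_t$ it equals the velocity of that point;
* it is complex affine in $y$ near each point of $\{(t,q):q\in B_t\}$.

Cover $\mathbb{CP}^1$ by finitely many of the discs $W$, and glue the fields by a partition of unity on $\mathbb{CP}^1$. The weights depend only on $x$, so both properties persist. Each point of $N$ lies in just one disc. Near the critical points the glued field is therefore $\dot a+\frac{\dot u}{2u}(y-a)$, which is holomorphic in $(x,y)$.

The field has compact support in $\mathbb{CP}^2\setminus\{z\}$, so its flow $F_t$ satisfies (i). By the first property and uniqueness of trajectories, $F_t(B_0)=B_t$. A trajectory starting close enough to a point of $B_0$ solves a differential equation that is affine in $y$ and has $x$ as a parameter. This gives (ii) with $g_t=\mathrm{id}$. Near a critical point the coefficients of that equation are holomorphic in $x$, which gives (iii). $\square$

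## §4. Factorization types and isotopy of pairs

**Theorem 4.1.** *If two Hurwitz curves $B_0$ and $B_1$ have the same braid factorization type, then there is an isotopy $F_t$ adapted to $B_0$ with $F_1(B_0)=B_1$.*

After blowing up $z$, this gives all the assertions of [KuTe, Theorem 7.1]. It also gives Theorem 1. Indeed, the generic coordinate systems chosen for the two curves differ by an element of the connected group $PGL_3(\mathbb C)$.

*Proof.* Choose $T^0$, $T^1$ and $\gamma$ as in (1.2). We first make the bushes coincide. We then join the curves by a family, which suffices by Proposition 3.1.

*Step I. A common bush.* Deform $T^0$ to $T^1$ through bushes $T^t$ whose root and end points move smoothly. To do this, shrink the paths of each bush along themselves to their initial segments. Then move one star of segments to the other, which is possible because their cyclic orders agree.

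Choose a compactly supported time-dependent vector field $w_t$ on $\mathbb C$ which, near each of these $n+1$ moving points, is constant in $x$ and equal to the velocity of that point. Its flow $g_t$ is a translation near each critical value of $B_0$. The loops $g_t^{-1}(\ell(T_j^t))$ have a fixed base point and avoid these critical values, so
$$K_0\bigl(g_1^{-1}(\ell(T^1_j))\bigr)\simeq K_0\bigl(\ell(T^0_j)\bigr).\tag{4.1}$$

Let $\psi(y)$ be a smooth real function with compact support, equal to $1$ on a sufficiently large disc. The flow of $\dot x=\psi(y)w_t(x)$, $\dot y=0$ has compact support in $\mathbb C^2$ and equals $(g_t(x),y)$ near $B_0$. It is therefore adapted to $B_0$, and it replaces $K_0$ by $K_0\circ g_1^{-1}$. By (4.1), we may now assume that the two curves have the same critical values and that (1.2) holds with $T^0=T^1=T$.

*Step II. The family near the critical values.* The exponent of $B_i$ at $x_j$ is the exponent sum of the braid $K_i(\ell(T_j))$. By (1.2) it is the same for both curves.

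Choose small disjoint closed discs $E_j$ centred at the points $x_j$, each meeting the bush only in a final piece of $T_j$. Let $T'_j$ be the rest of $T_j$. It runs from the root $o$ to a point $x'_j\in\partial E_j$.

Fix $j$ and put $\xi=(x-x_j)/(x'_j-x_j)$. By (3.1), on $E_j$ we have
$$K_i(x)=\kappa(\xi^\nu,m_i(\xi)),\qquad i=0,1,$$
with $m_i$ admissible. The admissible maps
$$\xi\mapsto m_i\bigl((1-s)\xi+s\bigr),\qquad s\in I,\tag{4.2}$$
deform $m_i$ to the constant $m_i(1)$ without changing the value at $\xi=1$. In particular, $K_i(\partial E_j)\simeq h(m_i(1))$. By (1.2), the path
$$\gamma_j=K_0(T'_j)^{-1}\cdot\gamma\cdot K_1(T'_j)$$
therefore conjugates $h(m_0(1))$ to $h(m_1(1))$. Proposition 2.2 gives a smooth path $\mu$ from $m_0(1)$ to $m_1(1)$ with $\kappa(1,\mu)\simeq\gamma_j$.

Join $m_0$ to $m_1$ through admissible maps $m_t$ in three stages: first (4.2) for $i=0$, then the constant maps along $\mu$, then (4.2) for $i=1$ in reverse. Parametrize the stages so that $m_t$ is smooth in $t$, and put
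$$K_t(x)=\kappa(\xi^\nu,m_t(\xi)),\qquad x\in E_j.$$
The path $t\mapsto K_t(x'_j)$ is constant during the first and third stages, so it is homotopic to $\gamma_j$.

*Step III. The family over the rest of the sphere.* Put $K_t(o)=\gamma(t)$. Now $K$ is defined on the boundary of each square $I\times T'_j$. By the last sentence of Step II and the definition of $\gamma_j$, this boundary loop is null-homotopic in $\mathcal C_p$. So $K$ extends continuously over the square.

The sphere $\mathbb{CP}^1$ is obtained from $\{o\}\cup\bigcup_j(T'_j\cup E_j)$ by attaching a single $2$-cell $D\to\mathbb{CP}^1\setminus N$. The pull-back of $\mathcal C_p(\pi)$ to the disc $D$ is trivial. The part of $K$ already defined thus gives a map from the $2$-sphere $\partial(I\times D)$ to $\mathcal C_p$. By (A), it extends over $I\times D$.

We now have a continuous section $K_t(x)$ over $I\times(\mathbb{CP}^1\setminus N)$ joining $K_0$ to $K_1$. Reparametrize $t$ smoothly so that $K_t$ is independent of $t$ near $0$ and near $1$, and extend it constantly to $t\in\mathbb R$. It is then smooth near the closed set on which $t\le0$, or $t\ge1$, or $x$ lies in one of the discs $|\xi|\le\frac12$. By (C), we can replace it by a smooth section that agrees with it on this set. The result is a family joining $B_0$ to $B_1$. $\square$

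## §5. Factorization types and diffeomorphism of surfaces

Theorem 2 follows from the next statement, which does not involve Chisini's Conjecture.

**Proposition 5.1.** *Let $f_1:S_1\to\mathbb{CP}^2$ be a generic morphism with discriminant curve $B_1$. Let $B_0$ be an irreducible algebraic curve with only nodes and ordinary cusps, of the same braid factorization type as $B_1$. Then $B_0$ is the discriminant curve of a generic morphism $f:S'\to\mathbb{CP}^2$ of degree $\deg f_1$, with $S'$ diffeomorphic to $S_1$.*

*Proof.* After a projective transformation, Theorem 4.1 gives a diffeomorphism $F$ of $\mathbb{CP}^2$ with $F(B_1)=B_0$ that satisfies (ii) and (iii) along $B_1$. Put $f=F\circ f_1$, and let $R$ be the ramification curve of $f_1$. We show that every point $q\in S_1$ has a smooth chart with values in $\mathbb C^2$ in which $f$ is holomorphic.

If $q\notin R$, then $f$ is a local diffeomorphism at $q$, and we use $f$ itself as a chart.

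If $q\in R$ and $f_1(q)$ is a critical point of $B_1$, then $F$ is biholomorphic near $f_1(q)$. We use a holomorphic chart of $S_1$.

In the remaining case, $B_1$ near $f_1(q)$ and $B_0$ near $f(q)$ are graphs of holomorphic functions $b_1$ and $b_0$. Since $f_1$ is simply ramified at $q$, over a smooth point of its branch curve, there are holomorphic coordinates $(v,w)$ at $q$ with
$$f_1(v,w)=(v,\ b_1(v)+w^2).$$
By (ii) and the equality $F(B_1)=B_0$,
$$F(x,y)=\bigl(g(x),\ b_0(g(x))+\lambda(x)(y-b_1(x))\bigr),$$
where $\lambda$ is smooth and nowhere zero. In the smooth chart $v'=g(v)$, $w'=\sqrt{\lambda(v)}\,w$, the map $f$ becomes
$$(v',w')\mapsto(v',\ b_0(v')+w'^2),$$
which is holomorphic.

The transition maps between these charts are smooth. They are holomorphic off $R$, because there $f$ is locally biholomorphic in every chart. Since $R$ is nowhere dense, the Cauchy–Riemann equations hold everywhere by continuity. We obtain a compact complex surface $S'$ with the same underlying smooth manifold as $S_1$, and a finite holomorphic map $f:S'\to\mathbb{CP}^2$.

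A compact complex surface carrying a line bundle with $c_1^2>0$ is projective [BHPV, Theorem IV.6.2]. Since $c_1(f^*\mathcal O(1))^2=\deg f>0$, the surface $S'$ is projective, and $f$ is a morphism by Chow's theorem.

The map $f$ is unramified off $R$. At each point of $R$, our charts identify it analytically with $f_1$. Finally, $f|_R=F\circ f_1|_R$ maps $R$ onto $B_0$ and is generically injective. Hence $f$ is generic, with discriminant curve $B_0$. $\square$

*Proof of Theorem 2.* The morphism $f$ of Proposition 5.1 and the morphism $f_0$ are both generic with discriminant curve $B_0$. Since Chisini's Conjecture holds for $B_0$, the surface $S_0$ is isomorphic to $S'$, which is diffeomorphic to $S_1$. $\square$
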